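\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\curl}{\operatorname{curl}}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for partial type I solutions]{A short proof of regularity for partial type I solutions of the axially symmetric Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Q.~S.~Zhang proved that an axially symmetric Leray-Hopf solution with $v_r\ge -c/\sqrt{T-t}$ does not blow up at time $T$. We give a short proof that quotes only the classical local theory of the Navier-Stokes equations. One explicit barrier shows that $|v_\theta|\le C(T-t)^{-1/2+\e}$, and two energy estimates finish the argument. The assumption that $rv_\theta$ is initially bounded is not needed.
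\end{abstract}

\maketitle

\section{Statement of result}

We consider the Navier-Stokes equations
\begin{equation}\label{nse}
\p_t v+(v\cdot\nabla)v+\nabla P=\Delta v,\qquad \operatorname{div}v=0,\qquad v(\cdot,0)=v_0
\end{equation}
in $\R^3\times(0,\infty)$. Write $x=(x',x_3)$, $r=|x'|$ and
\[
e_r=(x_1,x_2,0)/r,\qquad e_\theta=(-x_2,x_1,0)/r,\qquad e_3=(0,0,1).
\]
A solution $v=v_re_r+v_\theta e_\theta+v_3e_3$ is axially symmetric if its three components depend only on $r,x_3,t$. In that case $b=v_re_r+v_3e_3$ is divergence free, and $\Gamma=rv_\theta$ satisfies
\begin{equation}\label{gamma}
\mathcal P\Gamma=0\quad\text{for } r>0,\qquad \mathcal P:=\p_t+b\cdot\nabla-\Delta+\frac2r\p_r .
\end{equation}

Flows without swirl are globally regular \cite{La,UY}. For flows with swirl, blow up at the type I rate $|v|\le C/\sqrt{T-t}$ was excluded in \cite{CSTY,KNSS}. Chen, Fang and Zhang \cite{CFZ} obtained regularity criteria involving $v_\theta$ alone, one of which is H\"older continuity of $\Gamma$ at the axis. Logarithmic moduli were then shown to suffice by Lei and Zhang \cite{LZ} and by Wei \cite{W}.

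Zhang \cite{Z} recently found that the type I bound is needed only for the inward radial velocity, and he called such solutions partial type I. His proof dominates $\Gamma$ by the solutions of two auxiliary parabolic problems. It then applies boundary H\"older estimates for the heat equation in a moving domain and concludes by \cite{CFZ}. Shahmurov \cite[Corollary 5.6]{S1}, \cite[Section 3]{S2} recovered the result from more general conditions on time averages of the inflow, which we do not treat here. The argument in \cite{S2} uses one auxiliary problem, an iterated oscillation lemma in the moving domain, and the criterion of \cite{W}.

The purpose of this paper is to give a simpler proof of Zhang's theorem, in the following form.

\begin{theorem}\label{main}
Let $v$ be an axially symmetric Leray-Hopf solution of \eqref{nse} with $v_0\in L^2(\R^3)\cap L^\infty(\R^3)$. Suppose that, for some constants $c>0$ and $T>0$,
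\begin{equation}\label{hyp}
v_r(x,t)\ge-\frac{c}{\sqrt{T-t}},\qquad (x,t)\in\R^3\times[0,T).
\end{equation}
Then $v$ is bounded in $\R^3\times[0,T]$ and smooth in $\R^3\times(0,T]$.
\end{theorem}

This contains \cite[Theorem 1.1]{Z}, which assumes in addition that $v_0\in C^3$ and $rv_\theta(\cdot,0)\in L^\infty$. At $t=0$ the solution is, of course, only as smooth as $v_0$.

The idea is to change the quantity being estimated. The proofs above seek a modulus of continuity for $\Gamma$ in $r$. We seek only a growth rate for $\|v_\theta(\cdot,t)\|_\infty$ in $t$. A barrier for $\Gamma$ may then grow linearly in $r$, and one can be written down at once: a linear function plus an exponential, in the variable $r/\sqrt{T-t}$. It gives $v_\theta\in L^2_tL^\infty_x$ (Lemma \ref{swirl}). From this bound regularity follows by elementary energy estimates (Lemma \ref{energy}). No auxiliary equation is solved, and we use no Harnack inequality, no boundary regularity theory and no quoted criterion for axially symmetric flows.

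Several ingredients are borrowed. Comparing $\Gamma$ with an increasing function of $r$ that is independent of $x_3$, so that only a lower bound on $v_r$ matters, is the idea of \cite{Z}. Barriers in similarity variables are classical for the heat equation \cite{Pe}. Lemma \ref{energy} is not new: it is essentially the case $d=0$, $p=2$, $q=\infty$ of \cite[Theorem 1.1]{CFZ}, and we prove it so that nothing is hidden in a citation. Its proof uses the pair $(J,\Omega)$ of \cite{CFZ}, the bound \eqref{U} from \cite[Lemma 2.1]{W}, the estimate for that pair in the form of \cite[Lemma 2.3]{S2}, and a shortened version of the last step of \cite[Section 3]{LZ}. What we contribute is Lemma \ref{swirl} and the resulting direct route to the theorem.

\section{Proof of Theorem \ref{main}}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, and integrals without a stated domain are over $\R^3$. A solution is called \emph{regular on $(0,T)$} if it belongs to $C^\infty((0,T);H^k(\R^3))$ for every $k$. We quote the following classical facts from Leray \cite{Le}; see \cite{OP} for a modern account.

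\medskip
\noindent{\bf (L)} {\it Let $v$ be a Leray-Hopf solution with $v_0\in L^2\cap L^\infty$. There is $T_*\in(0,\infty]$ such that $v$ is regular on $(0,T_*)$ and bounded in $\R^3\times[0,T']$ for every $T'<T_*$. If $T_*<\infty$, then $\|v(t)\|_\infty\ge c_0/\sqrt{T_*-t}$ for $0<t<T_*$, where $c_0>0$ is an absolute constant.}
\medskip

The first lemma is the only place where \eqref{hyp} is used.

\begin{lemma}\label{swirl}
Let $v$ be an axially symmetric solution that is regular on $(0,T)$ and satisfies \eqref{hyp}. Put $K=e^{8c^2}$ and $\e=\frac1{4(1+K)}$. Then, for $0<t_0<t<T$,
\begin{equation}\label{rate}
\|v_\theta(t)\|_\infty\le(1+K)\Big(\frac{T-t_0}{T-t}\Big)^{\frac12-\e}\|v_\theta(t_0)\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau=T-t$, $y=r/\sqrt\tau$ and
\[
W=\tau^\e F(y),\qquad F(y)=y+\frac{K}{2c}\big(1-e^{-2cy}\big).
\]
Then $F'=1+Ke^{-2cy}\ge1$ and $y\le F\le(1+K)y$. In particular $\e F\le y/4$. For $r>0$, the chain rule and \eqref{hyp} give
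\begin{equation}\label{super}
\begin{aligned}
\tau^{1-\e}\,\mathcal PW
&=-F''+\Big(\sqrt\tau\,v_r+\frac1y+\frac y2\Big)F'-\e F\\
&\ge -F''-cF'+\frac y4
\;=\;c\big(Ke^{-2cy}-1\big)+\frac y4\;>\;0 .
\end{aligned}
\end{equation}
The last inequality holds because $Ke^{-2cy}\ge1$ when $y\le4c$, while $y/4\ge c$ when $y\ge4c$.

Fix $t_1\in(t_0,T)$ and consider, for $r>0$ and $t_0\le t\le t_1$, the ratio
\[
Q=|\Gamma|/W\le\tau^{\frac12-\e}|v_\theta| .
\]
Since $v$ is regular and $v_\theta$ vanishes on the axis, $Q$ tends to $0$ as $r\to0$ and as $|x|\to\infty$, uniformly in $t\in[t_0,t_1]$. So $Q$ attains its maximum $\lambda$, and we may assume $\lambda>0$.

Suppose the maximum is attained at a time later than $t_0$. For one choice of sign, the nonnegative function $h=\lambda W\pm\Gamma$ vanishes at that point. There $\p_th\le0$, $\nabla h=0$ and $\Delta h\ge0$, so $\mathcal Ph\le0$. But $\mathcal Ph=\lambda\mathcal PW>0$ by \eqref{gamma} and \eqref{super}, a contradiction.

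Hence the maximum is attained at time $t_0$, and $\lambda\le(T-t_0)^{\frac12-\e}\|v_\theta(t_0)\|_\infty$. Since
\[
|v_\theta|\le\lambda W/r\le\lambda(1+K)\tau^{\e-\frac12}
\]
and $t_1$ is arbitrary, \eqref{rate} follows.
\end{proof}

\begin{lemma}\label{energy}
Let $v$ be an axially symmetric solution that is regular on $(0,T)$, and let $0<t_0<T<\infty$. If $\int_{t_0}^T\|v_\theta\|_\infty^2\,dt<\infty$, then $\int_{t_0}^T\|v\|_\infty^2\,dt<\infty$.
\end{lemma}

\begin{proof}
{\it Step 1. The equations.} Let $\omega=\curl v$, so that
\[
\curl b=\omega_\theta e_\theta,\qquad \curl(v_\theta e_\theta)=\omega_re_r+\omega_3e_3 .
\]
Put $U=v_r/r$, $J=\omega_r/r$ and $\Omega=\omega_\theta/r$.

The functions $b,U,J,\Omega$ all belong to $C^\infty((0,T);H^k)$ for every $k$, which justifies the integrations by parts below. Indeed, $2b(x)=v(x)+Rv(Rx)$ with $R=\operatorname{diag}(1,-1,1)$. Moreover, a smooth axially symmetric vector field $a$ satisfies
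\[
\frac{a_r}{r}=\int_0^1(\p_1a_1+\p_2a_2)(sx',x_3)\,s\,ds,\qquad
\frac{a_\theta}{r}=\int_0^1(\p_1a_2-\p_2a_1)(sx',x_3)\,s\,ds,
\]
and the map $f\mapsto sf(sx',x_3)$ has norm at most $1$ on $H^k$ for $0<s\le1$.

Write $D_t=\p_t+b\cdot\nabla$. The radial and angular components of the vorticity equation, and the radial component of $\Delta v=-\curl\omega$, are
\begin{align}
D_t\omega_r-(\Delta-r^{-2})\omega_r&=(\omega_r\p_r+\omega_3\p_3)v_r,\notag\\
D_t\omega_\theta-(\Delta-r^{-2})\omega_\theta&=v_r\Omega-2v_\theta J,\label{omth}\\
(\Delta-r^{-2})v_r&=\p_3\omega_\theta.\notag
\end{align}
Let $L=\Delta+\frac2r\p_r$. Since $(\Delta-r^{-2})(rf)=rLf$, division by $r$ yields
\begin{equation}\label{sys}
(D_t-L)J=\curl(v_\theta e_\theta)\cdot\nabla U,\qquad
(D_t-L)\Omega=-\frac{2v_\theta}{r}J,\qquad
LU=\p_3\Omega .
\end{equation}

{\it Step 2. $J$ and $\Omega$ stay bounded in $L^2$.} For $f=U,J,\Omega$ we have
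\begin{equation}\label{coer}
-\int fLf\,dx=\|\nabla f\|_2^2+2\pi\int_{\R}f^2\big|_{r=0}\,dx_3\ \ge\ \|\nabla f\|_2^2 .
\end{equation}
Testing the third equation of \eqref{sys} with $U$ therefore gives $\|\nabla U\|_2^2\le\int\Omega\,\p_3U\,dx$, whence
\begin{equation}\label{U}
\|\nabla U\|_2\le\|\Omega\|_2 .
\end{equation}
Set
\[
m=\|v_\theta\|_\infty,\qquad E=\|J\|_2^2+\|\Omega\|_2^2,\qquad G=\|\nabla J\|_2^2+\|\nabla\Omega\|_2^2 .
\]
Integrating by parts and using \eqref{U}, we find
\[
\int J\curl(v_\theta e_\theta)\cdot\nabla U\,dx=\int v_\theta e_\theta\cdot(\nabla J\times\nabla U)\,dx\le m\sqrt{EG}.
\]
Next, for $f=J\Omega$ and fixed $x_3$ we have $|f(r)|\le\int_r^\infty|\p_rf(\rho)|\,d\rho$, and so $\int_0^\infty|f|\,dr\le\int_0^\infty|\p_rf|\,r\,dr$. Consequently
\[
\Big|\int\frac{2v_\theta}{r}J\Omega\,dx\Big|\le2m\int|\p_r(J\Omega)|\,dx\le2m\sqrt{EG}.
\]
Now test the first two equations of \eqref{sys} with $J$ and $\Omega$, and add. The transport terms vanish because $\operatorname{div}b=0$, so \eqref{coer} gives
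\[
\tfrac12E'+G\le3m\sqrt{EG}\le G+\tfrac94m^2E .
\]
Since $m^2$ is integrable, Gronwall's inequality shows that $E$ is bounded on $[t_0,T)$.

\medskip
{\it Step 3. The bound for $b$.} Let $w=\curl b=\omega_\theta e_\theta$, so that $\Delta w=\big((\Delta-r^{-2})\omega_\theta\big)e_\theta$. Test \eqref{omth} with $\omega_\theta$. The H\"older and Sobolev inequalities give
\[
\begin{aligned}
\frac12\frac{d}{dt}\|w\|_2^2+\|\nabla w\|_2^2
&=\int(v_r\Omega-2v_\theta J)\,\omega_\theta\,dx\\
&\le2\|v\|_3\sqrt E\,\|w\|_6
\le\frac12\|\nabla w\|_2^2+CE\|v\|_{H^1}^2 .
\end{aligned}
\]
The last term is integrable on $(t_0,T)$, by Step 2 and the energy identity for $v$. Hence so is $\|\nabla w\|_2^2$, which equals $\|\Delta b\|_2^2$ because $\operatorname{div}b=0$. Finally, the embedding $H^2\subset L^\infty$ gives
\[
\|v\|_\infty^2\le m^2+\|b\|_\infty^2\le m^2+C\big(\|v\|_2^2+\|\Delta b\|_2^2\big),
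\]
and the right side is integrable on $(t_0,T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $T_*$ be as in (L). It suffices to show that $T_*>T$. Suppose instead that $T_*\le T$. Then \eqref{hyp} also holds with $T_*$ in place of $T$. Take $t_0=T_*/2$. Lemma \ref{swirl} gives
\[
\|v_\theta(t)\|_\infty^2\le C(T_*-t)^{2\e-1},\qquad t_0<t<T_*,
\]
and the right side is integrable. By Lemma \ref{energy}, $\int_{t_0}^{T_*}\|v\|_\infty^2\,dt<\infty$. This contradicts the lower bound $\|v(t)\|_\infty^2\ge c_0^2/(T_*-t)$ in (L).
\end{proof}

\begin{remark}
The positive term $F'/y$ was discarded in \eqref{super}. If it is kept, the same proof gives Theorem \ref{main} under the weaker assumption
\[
v_r\ge-\frac{c}{\sqrt{T-t}}-\frac1r .
\]
This also covers the condition $v_r\ge-1/r$ of Pan \cite{Pa}.
\end{remark}

\end{document}
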